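\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Limit points of normalized prime gaps]{Limit points of normalized prime gaps without Chen's sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL$ be the set of limit points of $(p_{n+1}-p_n)/\log p_n$, where $p_n$ is the $n$th prime. Merikoski proved that among any four real numbers some two differ by an element of $\LL$, and deduced that $\LL\cap[0,T]$ has measure at least $T/3$. We give a simpler proof, in which prime pairs are never counted. We show instead that a Selberg majorant for the number of primes in a block of a tuple is almost constant with respect to the Maynard-Tao weights. Weil's bound for Kloosterman sums allows the level of the majorant to pass the square root, and each of four blocks then contains a prime with probability greater than $1/4$. The proof needs neither Chen's sieve, the linear sieve, a Bombieri-Vinogradov theorem, nor numerical integration.
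\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Write $p_n$ for the $n$th prime. By the Prime Number Theorem the normalized gaps $(p_{n+1}-p_n)/\log p_n$ have mean value $1$, and Cram\'er's model predicts that they are exponentially distributed. A much weaker statement, conjectured by Erd\H{o}s \cite{Erdos}, is that their set of limit points $\LL$ is all of $[0,\infty]$. The endpoint $\infty$ belongs to $\LL$ by Westzynthius \cite{West}, and the endpoint $0$ by Goldston, Pintz and Y\i ld\i r\i m \cite{GPY}.

Erd\H{o}s \cite{Erdos} and Ricci \cite{Ricci} found that $\LL$ has positive measure, and Hildebrand and Maier \cite{HM} that it occupies a positive proportion of $[0,T]$ for large $T$. Banks, Freiberg and Maynard \cite{BFM} obtained the proportion $1/8-o(1)$ by combining the Maynard-Tao sieve \cite{May} with the Erd\H{o}s-Rankin construction. They showed that among any nine real numbers some two differ by an element of $\LL$. Pintz \cite{Pintz} reduced nine to five, and Merikoski \cite{Mer} reduced five to four. Recently Lau \cite{Lau} derived the conjecture of Erd\H{o}s from the Elliott-Halberstam conjecture. Lau also reports a Lean formalization, maintained by Lin, which gives the proportion $25/74-o(1)$; we have not examined that work.

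The purpose of this article is to give a simpler proof of Merikoski's theorem \cite[Theorem 1]{Mer}.

\begin{theorem}\label{maint}
For all real numbers $\beta_1\le\beta_2\le\beta_3\le\beta_4$ we have
\[
\LL\cap\{\beta_j-\beta_i:\ 1\le i<j\le4\}\ne\emptyset .
\]
\end{theorem}

Beyond textbook facts about primes we quote two classical results: Gallagher's prime number theorem (Lemma \ref{gallagher}) and Weil's bound \eqref{weil}. The sieve asymptotics, the choice of weights and the Erd\H{o}s-Rankin construction are all proved below. For completeness we also include the two consequences drawn in \cite{Mer}.

\begin{cor}\label{cor}
For every $T\ge0$ the set $\LL\cap[0,T]$ has Lebesgue measure at least $T/3$. Moreover, there is a constant $C$ such that $\LL$ meets $[T,T+C]$ for every $T\ge0$.
\end{cor}

\subsection{Proof of Corollary \ref{cor}}
We use the greedy argument of \cite{Mer}. Let $\epsilon>0$ and $r_0=0$. Given $r_0<\dots<r_j$, consider the set of $t>r_j$ which lie in none of $r_0+\LL,\dots,r_j+\LL$. If it is non-empty, choose $r_{j+1}$ in it, within $\epsilon$ of its infimum. By Theorem \ref{maint} the process ends at some $r_\ell$ with $\ell\le2$. The sets $r_i+\LL$ then cover $(r_\ell,\infty)$, which gives the second claim with $C=r_\ell+1$. They also cover each interval $(r_j,r_{j+1}-\epsilon)$. So at most three translates of the closed set $\LL\cap[0,T]$ cover $[0,T]$ up to measure $2\epsilon$, and the first claim follows as $\epsilon\to0$. \qed

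\subsection{Outline of the proof of Theorem \ref{maint}}
The framework is that of \cite{BFM}. We take a tuple $\HH=\HH_1\cup\dots\cup\HH_4$ with the block $\HH_i$ located near $\beta_i\log N$, and a residue class $b\ (W)$ which forces all primes just above $n\equiv b\ (W)$ to lie in $n+\HH$. It is enough to find such an $n\asymp N$ for which two of the sets $n+\HH_i$ contain primes.

Choose $n$ at random according to Maynard-Tao weights, and let $X$ be the number of primes in a given block $n+\HH_i$. We want $\Prob(X>0)>1/4$. The weights can be arranged so that $\E X$ is close to a large constant $\theta$. The arguments of \cite{BFM,Pintz,Mer} rest on upper bounds for prime pairs, in effect on a bound for $\E X^2$ (cf.\ also \cite[Section 2]{Lau}). Selberg's sieve gives about $4\theta^2$, which just fails. Merikoski reaches $3.99\,\theta^2$ by Chen's sieve. This takes upper and lower linear sieves, switching, a Bombieri-Vinogradov theorem for almost-primes to moduli divisible by $W$, and numerical integration. A further preliminary sieve is needed to reconcile the linear sieve with the Maynard-Tao weights (see Section 6 of the corrected arXiv version of \cite{Mer}).

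We use instead the pointwise bound $X\le Y$, where $Y$ is essentially $\sum_{h\in\HH_i}\nu(n+h)$ and
\[
\nu(m)=\bigg(\sum_{d\mid m,\ d\le R}\alpha_d\bigg)^2
\]
is Selberg's majorant for the primes. The mean of $Y$ is about $A\theta$, with $A$ close to $\log N/\log R$. If the variance of $Y$ is small, then the inequality
\begin{equation}\label{key}
X\le A\theta\,1_{X>0}+|Y-A\theta|
\end{equation}
shows that $\Prob(X>0)$ is at least about $1/A$. Thus we need $R$ a little larger than $N^{1/4}$.

The gain is that the variance of $Y$ is a sum over integers, with no primality condition. Its evaluation is trivial for $R$ below $N^{1/4}$, and any power saving takes us past this point. Every modulus occurring in $\nu$ is a product of two integers up to $R$, so one application of Cauchy-Schwarz and Weil's bound gives such a saving (Section \ref{pairsec}). Primes now enter only through $\E X$, where the moduli are tiny powers of $N$ and Gallagher's theorem suffices (Section \ref{primesec}). This also removes the zero-free region for smooth moduli and the exceptional prime of \cite{BFM,Mer}. The moments are computed in Section \ref{maysec}, and Section \ref{mainsec} completes the proof.

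The ingredients have well-known precedents. Concentration of sieve weights in very short intervals goes back to Friedlander \cite{Fri}; see also \cite[Chapter 6]{FI}. Mikawa \cite{Mik} and Matom\"aki \cite{Mat} used Kloosterman sums in that setting to raise the level and find almost-primes. Our use of Cauchy-Schwarz with a factored modulus is of the kind found in Iwaniec \cite{Iwa}. Maier \cite{Maier} applied Gallagher's theorem to prime gaps at scales chosen to avoid exceptional zeros. Our contribution is to run the concentration argument under the Maynard-Tao weights, in place of a bound for prime pairs.

\begin{remark}
Our sieve result (Proposition \ref{sieve}) is proved for an unbounded set of $N$, while its counterpart in \cite{Mer} holds for all large $N$. For limit points this makes no difference.
\end{remark}

\subsection{Notations}
Throughout, $\delta\in(0,10^{-3})$ is small and fixed, and $N\to\infty$. \emph{The constants in $O(\delta)$ and $O(\delta^{1/2})$ are absolute}, with $N$ understood to be large in terms of all fixed parameters. Unless stated otherwise, other implied constants and the terms $o(1)$ may depend on the fixed parameters and smooth functions. The letter $\epsilon$ denotes an arbitrarily small positive number, not always the same.

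The letter $p$ denotes a prime and $\PP$ the set of primes. We write $e(x)=e^{2\pi ix}$ and $\widehat\psi(\xi)=\int\psi(x)e(-x\xi)\,dx$. In $e(t\overline d/M)$, the bar denotes the inverse modulo $M$. For a periodic function $\Phi$ on $\Z$ we write $\langle\Phi\rangle$ for its mean over all residue classes modulo a period, and $\langle\Phi\rangle^\times$ for its mean over the reduced classes. Neither depends on the period chosen. We say that $\Phi$ has \emph{level} $Q$ if it is a linear combination of indicator functions of residue classes to moduli at most $Q$.

\section{Weighted Prime Number Theorem}\label{primesec}

We quote Gallagher's theorem \cite[Theorem 7]{Gal}. The following is a special case of the formulation in \cite[Lemmas 4.1 and 4.3]{MV}, with the exceptional term moved to the right-hand side.

\begin{lemma}[Gallagher]\label{gallagher}
There are absolute constants $c_1,c_2,c_3>0$ with the following properties. For large $Q$, the $L$-functions of the primitive characters of conductor at most $Q$ have between them at most one real zero $\tilde\beta\ge1-c_1/\log Q$, called the exceptional zero. If $\exp(\sqrt{\log 2N})\le Q\le N^{c_2}$, then
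\begin{equation}\label{gal}
\sum_{q\le Q}\ \sum_{\substack{\chi\ (q)\\ \mathrm{primitive}}}\bigg|\sum_{N<p\le2N}\chi(p)\log p-1_{q=1}N\bigg|\ll N\exp\Big(-c_3\frac{\log N}{\log Q}\Big)+N^{\tilde\beta}.
\end{equation}
The implied constant is absolute, and the last term is omitted if there is no exceptional zero.
\end{lemma}

When $Q$ is a power of $N$ this saves only a constant factor. For non-negative weights that is all we need.

\begin{prop}\label{primes}
For every sufficiently small $\delta>0$ there is an unbounded set $\NN_\delta$ of positive reals such that, for all $N\in\NN_\delta$ and all $\Phi\ge0$ of level $N^{3\delta}$,
\[
\sum_{N<p\le2N}\Phi(p)=(1+O(\delta))\,\langle\Phi\rangle^\times\frac N{\log N}.
\]
\end{prop}

\begin{proof}
There are arbitrarily large $Q$ for which the exceptional zero, if it exists, satisfies $(1-\tilde\beta)\log Q\ge c_1/2$. Indeed, if this fails for some $Q$, increase $Q$ until equality holds. This is possible since $\tilde\beta<1$, and by uniqueness $\tilde\beta$ is still the exceptional zero. Let $\NN_\delta$ consist of the large $N$ for which $Q=N^{3\delta}$ has this property. For these $N$ the right-hand side of \eqref{gal} is $O(\delta)N$.

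On the integers coprime to $\lfloor Q\rfloor!$, which include the primes $p>N$, we may write $\Phi=\sum_\chi a_\chi\chi$, where $\chi$ runs over the primitive characters of conductor at most $Q$. By orthogonality $a_\chi=\langle\Phi\overline\chi\rangle^\times$. Since $\Phi\ge0$, every $|a_\chi|$ is at most $\langle\Phi\rangle^\times$, the coefficient of the trivial character. Hence \eqref{gal} gives
\[
\sum_{N<p\le2N}\Phi(p)\log p=(1+O(\delta))\langle\Phi\rangle^\times N.
\]
The claim follows because $\Phi\ge0$ and $\log p=\log N+O(1)$.
\end{proof}

\section{Selberg's sieve weights beyond the square root}\label{pairsec}

The next proposition takes the place of Chen's sieve. All that matters about the exponent $0.26$ is that it lies between $1/4$ and $4/15$.

\begin{prop}\label{pairs}
Let $R=N^{0.26}$ and $\nu(n)=(\sum_{d\mid n}\alpha_d)^2$, where $\alpha_d\in[-1,1]$ is supported on square-free $d\le R$. Let $\psi$ be a fixed smooth function supported on $[1/2,3]$. Let $q\le N^{0.01}$, and let $h,h'\in[0,N^{1/2}]$ be distinct integers such that every prime factor of $h'-h$ divides $q$. Then for any integer $a$ the function $\Phi(n)=1_{n\equiv a\,(q)}\,\nu(n+h)\nu(n+h')$ satisfies
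\[
\sum_n\psi(n/N)\Phi(n)=\widehat\psi(0)N\langle\Phi\rangle+O(N^{0.98}).
\]
\end{prop}

We use Weil's bound \cite[Corollary 11.12]{IK}, which states that for all integers $t,j$ and $M\ge1$
\begin{equation}\label{weil}
|S(t,j;M)|\le\tau(M)(t,j,M)^{1/2}M^{1/2},\qquad S(t,j;M):=\sum_{\substack{d\ (M)\\(d,M)=1}}e\Big(\frac{t\overline d+jd}M\Big).
\end{equation}
It implies the standard estimate
\begin{equation}\label{incomplete}
\sum_{\substack{d\le D\\(d,M)=1}}e\Big(\frac{t\overline d}M\Big)\ll M^{1/2+\epsilon}+D\,\frac{(t,M)}M .
\end{equation}
Indeed, the left-hand side equals $M^{-1}\sum_{j\,(M)}S(t,j;M)\sum_{d\le D}e(-jd/M)$. For $j=0$ we have a Ramanujan sum, of size at most $(t,M)$. The terms $0<|j|\le M/2$ contribute $\ll\tau(M)M^{1/2}\sum_{1\le j\le M}(j,M)/j\ll M^{1/2+\epsilon}$.

\begin{proof}[Proof of Proposition \ref{pairs}]
By the divisor bound, replacing $\psi(n/N)$ by $\psi((n+h)/N)$ costs $O(N^{1/2+\epsilon})$. After translating $n$ and $a$ we may therefore take the shifts to be $0$ and $k=h'-h$.

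For $n\equiv a\ (q)$ we have
\[
\sum_{d\mid n}\alpha_d=\sum_{\substack{d\mid n\\(d,q)=1}}\ \sum_{d_0\mid(a,q)}\alpha_{d_0d},
\]
and similarly for $n+k$. Squaring, we find that on this residue class
\[
\nu(n)=\sum_{d\mid n}x_d,\qquad\nu(n+k)=\sum_{m\mid n+k}y_m .
\]
Here $x_d,y_m\ll N^\epsilon$, and both sequences are supported on square-free integers which are coprime to $q$ and are products of two integers at most $R$. Only pairs with $(d,m)=1$ contribute, since a common prime factor would divide $k$ and hence $q$.

Choose $c_m$ with $c_m\equiv a\ (q)$ and $c_m\equiv-k\ (m)$, and note that $(c_m,m)=1$. The conditions on $n$ say that $n=dn'$ with $n'\equiv c_m\overline d\ (qm)$. By Poisson summation our sum is
\[
\sum_{(d,m)=1}x_dy_m\sum_{\ell\in\Z}\frac N{qdm}\,\widehat\psi\Big(\frac{\ell N}{qdm}\Big)e\Big(\frac{\ell c_m\overline d}{qm}\Big).
\]
The terms with $\ell=0$ give exactly $\widehat\psi(0)N\langle\Phi\rangle$. Since $qdm/N\le N^{0.05}$, the terms with $|\ell|>R^{1/2}=N^{0.13}$ contribute $O(1)$.

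To separate the variables in the remaining terms, observe that $\Psi_\pm(u)=e^u\widehat\psi(\pm e^u)$ are Schwartz functions. If $\pm$ is the sign of $\ell$, Fourier inversion gives
\[
\frac N{qdm}\,\widehat\psi\Big(\frac{\ell N}{qdm}\Big)=\frac1{|\ell|}\int_\R\widehat{\Psi}_\pm(\xi)\Big(\frac{|\ell|N}{qdm}\Big)^{2\pi i\xi}d\xi .
\]
As $q^{1/4}R^{15/4}\le N^{0.9775}$, it now suffices to prove that
\begin{equation}\label{bilinear}
\sum_{\substack{d\le R^2\\(d,q)=1}}\bigg|\sum_{(m,d)=1}y'_m\,e\Big(\frac{\ell c_m\overline d}{qm}\Big)\bigg|\ll q^{1/4}R^{15/4}N^\epsilon
\end{equation}
whenever $0<|\ell|\le R^{1/2}$ and $|y_m'|\le1_{y_m\ne0}$.

Fix for each $m$ one factorization $m=rs$ with $r,s\le R$. The left-hand side of \eqref{bilinear} is at most $\sum_{r\le R}T_r$, where $T_r$ is the same expression restricted to those $m$ whose first factor is $r$. By Cauchy-Schwarz,
\[
T_r^2\le R^2\sum_{s,s'}\bigg|\sum_{\substack{d\le R^2\\(d,M)=1}}e\Big(\frac{t\overline d}M\Big)\bigg|,\qquad M=qrss',\quad t=\ell(c_{rs}s'-c_{rs'}s),
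\]
where $rs$ and $rs'$ run over these $m$. We have $M\le qR^3$. A prime which divides $s$ but not $\ell s'$ divides $M$ but not $t$. Since $s$ is square-free, it follows that $(t,M)/M\le|\ell|(s,s')/s$. Also
\[
\sum_{s,s'\le R}\frac{(s,s')}s\le R\sum_{s\le R}\frac{\tau(s)}s\ll RN^\epsilon .
\]
Therefore \eqref{incomplete} yields
\[
T_r^2\ll N^\epsilon R^2\big(R^2(qR^3)^{1/2}+|\ell|R^3\big)\ll q^{1/2}R^{11/2}N^\epsilon .
\]
Taking square roots and summing over $r\le R$ proves \eqref{bilinear}.
\end{proof}

\section{Modified Maynard-Tao sieve}\label{maysec}

Let $K$ be fixed. In this section $\HH\subseteq[0,N^{1/2}]$ is a set of $K$ integers, and $W\ge1$ and $b$ are integers such that
\begin{equation}\label{setup}
\begin{gathered}
W\le N^\delta\text{ is square-free},\qquad(b+h,W)=1\text{ for all }h\in\HH,\\
p\mid W\text{ if }p\le\tfrac\delta2\log N\text{ or if }p\mid h-h'\text{ for some distinct }h,h'\in\HH .
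\end{gathered}
\end{equation}
All estimates are uniform in $\HH$, $W$ and $b$. Our goal is the following.

\begin{prop}\label{sieve}
For every sufficiently small $\delta>0$ there is a positive multiple $K$ of $4$ such that the following holds for all large $N\in\NN_\delta$. Suppose that $\HH,W,b$ are as above and that $\HH=\HH_1\cup\dots\cup\HH_4$ is a partition into sets of size $K/4$. Then there is an $n\in[N/2,3N]$ with $n\equiv b\ (W)$ for which at least two of the sets $n+\HH_i$ contain a prime.
\end{prop}

\subsection{Mean values}
For a smooth compactly supported $f:\R\to\R$ put
\[
\lambda_f(m)=\sum_{d\mid m}\mu(d)f\Big(\frac{\log d}{\log N}\Big),\qquad\text{and let}\qquad B=\frac{\phi(W)}W\log N .
\]
The next lemma is the usual Fourier computation (cf.\ \cite[Section 4]{Polymath}). Its third part expresses the fact, exploited by Pintz \cite{PintzAP}, that Selberg's weights give little mass to integers with a small prime factor.

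\begin{lemma}\label{means}
Attach fixed smooth compactly supported functions $f_h,g_h$ to the $K$ elements $h\in\HH$, and let $a_h(n)=\lambda_{f_h}(n+h)\lambda_{g_h}(n+h)$ and $c_h=\int_0^\infty f_h'g_h'$. Let $h_0\in\HH$ and
\[
\Phi(n)=1_{n\equiv b\,(W)}\prod_{h\ne h_0}a_h(n),\qquad c=\prod_{h\ne h_0}c_h .
\]
Then
\begin{align*}
\text{\rm(i)}&&\langle\Phi a_{h_0}\rangle&=(c\,c_{h_0}+o(1))\,W^{-1}B^{-K},\\
\text{\rm(ii)}&&\langle\Phi(\,\cdot-h_0)\rangle^\times&=(c+o(1))\,W^{-1}B^{-K}\log N,\\
\text{\rm(iii)}&&\sum_{p\le N^\delta}\langle\Phi a_{h_0}1_{p\mid n+h_0}\rangle&=(c\,\eta+o(1))\,W^{-1}B^{-K}.
\end{align*}
Here $\eta$ does not depend on the $f_h,g_h$ with $h\ne h_0$, and $|\eta|\le C\delta^2$ with $C$ depending only on $f_{h_0}$ and $g_{h_0}$.
\end{lemma}

\begin{proof}
Fourier inversion for $e^tf(t)$ gives $f(t)=\int_\R\tilde f(\xi)e^{-(1+i\xi)t}d\xi$ with $\tilde f$ rapidly decreasing. Use the variable $\xi_h$ for $f_h$ and $\xi_h'$ for $g_h$. Write $z_h=1+i\xi_h$ and $s_h=z_h/\log N$, and likewise $z_h'$ and $s_h'$.

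By \eqref{setup}, the set of $n\equiv b\ (W)$ with $[d_h,d_h']\mid n+h$ for all $h$ is empty unless $W$ and the numbers $[d_h,d_h']$ are pairwise coprime. In that case its density is $W^{-1}\prod_h[d_h,d_h']^{-1}$. Hence
\[
\langle\Phi a_{h_0}\rangle=\frac1W\int_{\R^{2K}}\prod_{p\nmid W}E_p\ \prod_h\tilde f_h(\xi_h)\tilde g_h(\xi_h')\,d\xi_h\,d\xi_h',
\]
where
\[
E_p=1-\frac1p\sum_h\big(p^{-s_h}+p^{-s_h'}-p^{-s_h-s_h'}\big).
\]
Even with absolute values on all its terms, the Euler product is $\ll(\log N)^{3K}$. This justifies the interchange of sum and integral, and lets us restrict to $|\xi_h|,|\xi_h'|\le\sqrt{\log N}$ with a negligible error.

Since $W\le N$, we have $\sum_{p\mid W}(\log p)/p\ll\log\log N$. So for $\Re s>0$ and $s\ll(\log N)^{-1/2}$,
\[
\prod_{p\nmid W}(1-p^{-1-s})=\frac1{\zeta(1+s)}\prod_{p\mid W}(1-p^{-1-s})^{-1}=(1+o(1))\frac{sW}{\phi(W)} .
\]
All primes $p\nmid W$ exceed $\frac\delta2\log N$, and therefore
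\begin{align*}
\prod_{p\nmid W}E_p&=\prod_{p\nmid W}\bigg((1+O(p^{-2}))\prod_h\frac{(1-p^{-1-s_h})(1-p^{-1-s_h'})}{1-p^{-1-s_h-s_h'}}\bigg)\\
&=(1+o(1))B^{-K}\prod_h\frac{z_hz_h'}{z_h+z_h'} .
\end{align*}
By rapid decay we may integrate the error term and extend the integrals back to $\R$. Writing $1/(z+z')=\int_0^\infty e^{-(z+z')t}dt$ shows that
\[
\iint\frac{zz'}{z+z'}\tilde f(\xi)\tilde g(\xi')\,d\xi\,d\xi'=\int_0^\infty f'(t)g'(t)\,dt,
\]
and (i) follows.

In (ii) the index $h_0$ is absent, $1/W$ becomes $1/\phi(W)$, and the factor $1/p$ in $E_p$ becomes $1/(p-1)$. The last change is absorbed by the $O(p^{-2})$. We obtain $(c+o(1))\phi(W)^{-1}B^{1-K}$, as claimed.

In (iii) the primes $p\mid W$ contribute nothing. For $p\nmid W$, the condition $p\mid n+h_0$ replaces $E_p=1+o(1)$ by
\[
D_p=p^{-1}(1-p^{-s_{h_0}})(1-p^{-s'_{h_0}}).
\]
From $|1-p^{-s}|\le|s|\log p$ and Mertens' estimate we get $\sum_{p\le N^\delta}|D_p|\ll\delta^2|z_{h_0}z_{h_0}'|$, with an absolute constant. Thus the proof of (i) applies, with the extra factor $\sum_{p\le N^\delta,\,p\nmid W}D_p$ inserted in the double integral for $c_{h_0}$. We take $\eta$ to be this modified double integral.
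\end{proof}

\subsection{Choice of the weights}
Fix once and for all, independently of $\delta$, smooth compactly supported functions $f,G:\R\to[0,1]$ such that
\begin{gather*}
f=1\text{ on }[0,1/2],\qquad f=0\text{ on }[1,\infty),\\
G(0)=1,\qquad G=0\text{ on }[0.26,\infty),\qquad A:=\int_0^\infty G'(t)^2\,dt<4 .
\end{gather*}
Such a $G$ is obtained by smoothing the function $1-t/0.26$ on $[0,0.26]$, for which the integral is $1/0.26<4$. Put $\nu=\lambda_G^2$ and $\kappa=\int_0^\infty f'(t)^2dt>0$.

We use a dyadic version of the weights of Maynard and Tao. Let $J\ge2$ be an integer, and for $1\le j\le J$ set
\[
K=2^J,\qquad t_j=\frac{\delta^22^j}{JK},\qquad f_j(t)=f(t/t_j),\qquad U=\sum_{j=1}^J\frac\kappa{t_j},\qquad\rho=\frac{J^2}U .
\]
Then $t_j\le\delta^2$ and $\kappa JK/(2\delta^2)\le U\le\kappa JK/\delta^2$. In particular $K\rho\ge\delta^2J/\kappa$, so we can fix $J$, in terms of $\delta$, such that
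\begin{equation}\label{theta}
\theta:=K\rho/4\ge\delta^{-1}4^{2/\delta}.
\end{equation}
Let $\Omega$ be the set of maps $\sigma:\HH\to\{1,\dots,J\}$ with $\sum_ht_{\sigma(h)}\le\delta$. For $S\subseteq\HH$ with $|S|\le2$ define
\[
w_S(n)=1_{n\equiv b\,(W)}\bigg(\sum_{\sigma\in\Omega}\ \prod_{h\in\HH\setminus S}\lambda_{f_{\sigma(h)}}(n+h)\bigg)^2 .
\]
Our sieve weight is $w=w_\emptyset$. Call a positive integer \emph{rough} if it has no prime factor $p\le N^\delta$. Each $\lambda_{f_j}$ equals $1$ on rough numbers, so
\begin{equation}\label{rough}
w(n)=w_S(n)\quad\text{if $n+h$ is rough for all $h\in S$.}
\end{equation}
When Lemma \ref{means} is applied to the terms of $w_S$, the shifts outside $S$ produce the constant
\[
I_S=\sum_{\sigma,\sigma'\in\Omega}\ \prod_{h\in\HH\setminus S}\int_0^\infty f'_{\sigma(h)}(t)f'_{\sigma'(h)}(t)\,dt .
\]

\begin{lemma}\label{integrals}
For $|S|\le2$ we have $I_S=(1+O(\delta))\rho^{|S|}U^K$.
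\end{lemma}

\begin{proof}
On $[0,\infty)$ the derivative $f_j'$ vanishes outside $(t_j/2,t_j)$, so $\int_0^\infty f_i'f_j'=1_{i=j}\kappa/t_j$. Choose the values $\sigma(h)$ for $h\notin S$ independently at random, taking the value $j$ with probability $\kappa/(Ut_j)$. Let $Z$ be the number of extensions of this map to an element of $\Omega$. Then $I_S$ is $U^{K-|S|}$ times the expectation of $Z^2$.

We always have $Z\le J^{|S|}$, and equality holds if $\sum_{h\notin S}t_{\sigma(h)}\le\delta/2$. This sum has expectation at most $K\kappa J/U\le2\delta^2$. By Markov's inequality it exceeds $\delta/2$ with probability at most $4\delta$. Hence $I_S=(1+O(\delta))J^{2|S|}U^{K-|S|}$.
\end{proof}

Fix a smooth $\psi:\R\to[0,1]$ which equals $1$ on $[1-\delta,2]$ and is supported on $[1-2\delta,2+\delta]$. Thus $\widehat\psi(0)=1+O(\delta)$.

\begin{lemma}\label{sums}
Let $V=NW^{-1}(U/B)^K$. For large $N\in\NN_\delta$ and distinct $h,h'\in\HH$ we have
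\begin{align}
\sum_n\psi(n/N)w(n)&=(1+O(\delta))V,\label{s0}\\
\sum_n\psi(n/N)w_{\{h\}}(n)\nu(n+h)&=(A+O(\delta))\rho V,\label{s1}\\
\sum_{p\le N^\delta}\sum_n\psi(n/N)w_{\{h\}}(n)\nu(n+h)1_{p\mid n+h}&=O(\delta)\rho V,\label{s2}\\
\sum_n\psi(n/N)w_{\{h,h'\}}(n)\nu(n+h)\nu(n+h')&=(A^2+O(\delta))\rho^2V,\label{s3}\\
\sum_n\psi(n/N)w(n)1_\PP(n+h)&\ge(1-O(\delta))\rho V.\label{s4}
\end{align}
\end{lemma}

\begin{proof}
By the definition of $\Omega$, the divisors occurring inside the square in $w_S$ satisfy $\prod_hd_h\le N^\delta$. So $w_S$ is a linear combination, with bounded coefficients, of $O(N^{3\delta})$ indicator functions of residue classes. Their moduli are multiples of $W$ and are at most $N^{3\delta}$.

Each of the first four sums has the form $\sum_n\psi(n/N)\Phi(n)$ with $\Phi$ periodic, and we replace it by $\widehat\psi(0)N\langle\Phi\rangle$. In \eqref{s0}--\eqref{s2} we expand all divisor sums and use
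\[
\sum_{n\equiv a\,(q)}\psi(n/N)=\widehat\psi(0)N/q+O(1),
\]
with a total error of $O(N^{0.52+4\delta})$. In \eqref{s3} we apply Proposition \ref{pairs} to each residue class in $w_{\{h,h'\}}$, as \eqref{setup} allows, with a total error of $O(N^{0.98+3\delta})$. Both errors are $o(V)$, since $V\gg N^{1-2\delta}$.

By parts (i) and (iii) of Lemma \ref{means}, the four values of $WB^K\langle\Phi\rangle$ are, up to $o(1)$,
\[
I_\emptyset,\qquad AI_{\{h\}},\qquad\eta I_{\{h\}},\qquad A^2I_{\{h,h'\}} .
\]
Here $\eta=O(\delta)$, because $G$ is fixed. Lemma \ref{integrals} now gives \eqref{s0}--\eqref{s3}.

By \eqref{rough}, the sum in \eqref{s4} is at least $\sum_{N<p\le2N}w_{\{h\}}(p-h)$. Proposition \ref{primes} and Lemma \ref{means}(ii) evaluate this as $(1+O(\delta))I_{\{h\}}NW^{-1}B^{-K}$, and we apply Lemma \ref{integrals} once more.
\end{proof}

\subsection{Proof of Proposition \ref{sieve}}
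Choose $n$ at random with probability proportional to $\psi(n/N)w(n)$. Let $Y_h=\nu(n+h)$ if $n+h$ is rough, and $Y_h=0$ otherwise. Then
\[
\nu(n+h)\Big(1-\sum_{p\le N^\delta}1_{p\mid n+h}\Big)\le Y_h\le\nu(n+h).
\]
So \eqref{rough} and \eqref{s0}--\eqref{s3} give, for $h\ne h'$,
\[
\E Y_h=(A+O(\delta))\rho,\qquad\E Y_hY_{h'}\le(A^2+O(\delta))\rho^2 .
\]
A rough number below $N^2$ has at most $2/\delta$ prime factors. Hence $Y_h\le4^{2/\delta}\le\delta\theta$ by \eqref{theta}.

Fix $i\in\{1,2,3,4\}$, and put
\[
X=\sum_{h\in\HH_i}1_\PP(n+h),\qquad Y=\sum_{h\in\HH_i}Y_h .
\]
Since $|\HH_i|\rho=\theta$, we obtain
\[
\E Y=(A+O(\delta))\theta,\qquad\E Y^2\le(A^2+O(\delta))\theta^2+\delta\theta\,\E Y,
\]
and consequently $\E(Y-A\theta)^2=O(\delta)\theta^2$.

If $n+h$ is prime then $Y_h=G(0)^2=1$. Thus $X\le Y$, and \eqref{key} holds. Taking expectations in \eqref{key}, and using \eqref{s4} and Cauchy-Schwarz, we find
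\[
(1-O(\delta))\theta\le\E X\le A\theta\,\Prob(X>0)+O(\delta^{1/2})\theta .
\]
As $A<4$, it follows that $\Prob(X>0)>1/4$ when $\delta$ is small enough. This holds for each of the four blocks, and four events of probability greater than $1/4$ cannot be pairwise disjoint. \qed

\section{Proof of Theorem \ref{maint}}\label{mainsec}

It remains to construct $\HH$, $W$ and $b$. We follow the idea of \cite[Section 5]{BFM}, where $\HH$ is chosen among the primes. Only a crude form of the Erd\H{o}s-Rankin construction is needed.

\begin{lemma}\label{er}
Fix $\delta$, a positive multiple $K$ of $4$, and $1\le\beta_1\le\dots\le\beta_4$. Let $N$ be large and $z=(\beta_4+1)\log N$. Then there are $\HH,W,b$ satisfying \eqref{setup} such that
\begin{equation}\label{survivors}
\HH=\{1\le m\le z:\ (b+m,W)=1\},
\end{equation}
and a partition $\HH=\HH_1\cup\dots\cup\HH_4$ into sets of size $K/4$ with $h=(\beta_i+o(1))\log N$ for $h\in\HH_i$.
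\end{lemma}

\begin{proof}
Put $y=\frac\delta2\log N$, so that $C=z/y$ is a constant. By the Prime Number Theorem we can choose disjoint sets $\HH_i\subseteq(y,z]$, each consisting of $K/4$ primes of size $(\beta_i+o(1))\log N$. Let $\HH$ be their union. Let $W$ be the product of the primes which are at most $y$ or divide a difference of two distinct elements of $\HH$. Then $W\le e^{(1+o(1))y}z^{K^2}\le N^\delta$.

It suffices to find classes $a_p\ (p)$, for $p\mid W$, which avoid $\HH$ and cover all other integers in $[1,z]$. We then take $b\equiv-a_p\ (p)$ for all $p\mid W$. Choose constants $u'>u>\max(2C,K+1)$ with
\[
C\prod_{u<p\le u'}\Big(1-\frac1{p-1}\Big)<\frac14 .
\]
For $p\le u$ and for $u'<p\le y/2$ take $a_p=0$. For $u<p\le u'$ take any non-zero class avoiding $\HH$.

Consider an integer $m\in[1,z]$ which is not yet covered. If it has a prime factor exceeding $y/2$, then the cofactor is less than $2C<u$ and must be $1$, so $m$ is prime. Otherwise $m$ is composed of primes in $(u,u']$, and there are only $(\log z)^{O(1)}$ such numbers. By the Prime Number Theorem in progressions to the fixed modulus $\prod_{u<p\le u'}p$, at most $(1/4+o(1))y/\log y$ integers are therefore uncovered.

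There are $(1/2+o(1))y/\log y$ primes in $(y/2,y]$. For an uncovered $m\notin\HH$, at most $K$ of them divide $\prod_{h\in\HH}(m-h)$, since $0<|m-h|<(y/2)^2$. So we can assign to each such $m$ in turn a new prime $p\in(y/2,y]$ for which the class $a_p=m$ avoids $\HH$. For the remaining $p\mid W$, all of which exceed $K$, take any class avoiding $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maint}]
By translation we may assume that $\beta_1\ge1$. Fix $\delta$ and $K$ as in Proposition \ref{sieve}, let $N\in\NN_\delta$ be large, and take $\HH,W,b$ from Lemma \ref{er}. Proposition \ref{sieve} gives $n\in[N/2,3N]$ with $n\equiv b\ (W)$ such that at least two of the sets $n+\HH_i$ contain a prime.

Every prime in $(n,n+z]$ exceeds $W$, and so lies in $n+\HH$ by \eqref{survivors}. If we list these primes in increasing order, some two neighbours $p<p'$ must lie in different sets $n+\HH_i$ and $n+\HH_j$. They are consecutive primes, and
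\[
\frac{p'-p}{\log p}=|\beta_j-\beta_i|+o(1).
\]
Since $\NN_\delta$ is unbounded, some pair $\{i,j\}$ occurs for arbitrarily large $N$. For this pair $|\beta_j-\beta_i|\in\LL$.
\end{proof}

\end{document}
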